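# Kingman's coalescent and the sharp time scale of the ancestral process in a population tracking a moving optimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forien, Garnier and Patout described one ancestral lineage in a mutation–selection equilibrium with moving optimum by a Markov process $Y$. They conjectured that the genealogy of a sample from the underlying population of size $N$ is Kingman's coalescent. We prove this conjecture, with an explicit coalescence rate and a total variation error $O(\log N/N)$. We also approximate the genealogy together with all ancestral traits, traced back for a time $S$, with total variation error $O((\sqrt S+\log N)/N)$. For one lineage we prove a matching lower bound when $S\ge C\log^2N$. Thus $Y$ describes the true lineage in total variation exactly when $S=o(N^2)$.

## 1. Introduction

### 1.1 The model

Fix $c,\beta>0$ and a continuous function $\mu:\mathbb R\to[0,\infty)$ tending to $\infty$ at $\pm\infty$. Fix a probability density $K$ that is bounded below by a positive constant near $0$; it is called $K_\sigma$ in [FGP]. We assume no convexity or growth bound for $\mu$, and no symmetry or moments for $K$. Put $Pf(z)=\int K(y-z)f(y)\,dy$.

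For $\lambda\in\mathbb R$, let $\mathbf U_t(z,dx)$ be the following measure on paths $x:[0,t]\to\mathbb R$ that start at $z$, move at velocity $-c$, and have finitely many jumps. The path with jumps $h_i$ at times $t_1<t_2<\cdots$ has weight
$$
e^{-\int_0^t(\lambda+\mu(x_s))ds}\prod_i\beta K(h_i)\,dh_i\,dt_i. \tag{1}
$$
Then $U_tf(z)=\int f(x_t)\mathbf U_t(z,dx)$ is the semigroup of $-c\partial_z+\beta P-\mu-\lambda$.

We use the following theorem of Cloez and Gabriel [CG, Theorems 1.1 and 2.1], on which [FGP] also relies. There are $\lambda\in\mathbb R$, a probability measure $\pi(dz)=F(z)dz$, a bounded positive $C^1$ function $\varphi$ with $\pi(\varphi)=1$, and $C,\omega>0$ such that
$$
\pi U_t=\pi,\qquad U_t\varphi=\varphi,\qquad \|U_tf-\pi(f)\varphi\|_\infty\le Ce^{-\omega t}\|f\|_\infty \tag{2}
$$
for all bounded measurable $f$. In particular,
$$
cF'+\beta K*F=(\lambda+\mu)F,\qquad -c\varphi'+\beta P\varphi=(\lambda+\mu)\varphi. \tag{3}
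$$
As in [FGP], we assume $\lambda>0$. We may take $\omega<\min(1,\lambda)$. By (3), $cF'\ge-\beta K*F$, so $F$ is bounded, and then $F$ is $C^1$. Its zero set is open by (3), so $F>0$.

The population is the individual-based model of [FGP, Appendix B.1], seen in the moving frame. Every trait moves at velocity $-c$. An individual with trait $z$

- gives birth at rate $\beta$ to a child with trait $z+h$, where $h$ has density $K$;
- dies at rate $\mu(z)+\lambda Z_t/N$, where $Z_t$ is the population size.

The competition is parametrised so that $N$ is the equilibrium size. We consider two kinds of initial population.

**(a)** A deterministic one, with traits $z_i$ satisfying $Z_0\le N/\delta$ and $\sum_i\varphi(z_i)\ge\delta N$, for a fixed $\delta\in(0,1/2]$. It may be far from equilibrium.

**(b)** A Poisson point process of intensity $N\pi$.

### 1.2 Previous results

The *ancestral process* $Y$ has generator
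$$
\mathcal A\psi(y)=c\psi'(y)+\beta\int K(y-z)\frac{F(z)}{F(y)}\big(\psi(z)-\psi(y)\big)dz.
$$
The main theorem of [FGP] introduces $Y$ and shows that a neutral fraction $\upsilon$ of the deterministic model satisfies
$$
\upsilon(t,z)/F(z)=\mathbb E_z\big[\upsilon(0,Y_t)/F(Y_t)\big]. \tag{4}
$$
The Kingman conjecture is stated in the Discussion of that paper.

Calvez, Henry, Méléard and Tran [CHMT] derived the ancestral process from a finite population for Brownian mutations and quadratic selection. Henry, Méléard and Tran [HMT] did so for jump mutations occurring during life. Deangeli Bravo [DB] treats non-stationary populations with horizontal transfer. These results concern one lineage on a fixed time interval as $N\to\infty$, where coalescence is invisible.

On the time scale $N$, results are known for other models. Kingman limits hold for density-dependent branching processes without types [AFS] (see also [GN]), for bistable waves [EP], and for certain non-neutral systems of fixed size [BJJK]. Wright–Fisher limits of neutral fractions hold for diffusion models with finitely many classes [FSTT] and for Fleming–Viot systems of reflected diffusions [T]. To my knowledge, the conjecture of [FGP] has remained open, and the range of times over which $Y$ is valid was unknown.

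### 1.3 New results

At time $T$, sample $n$ distinct individuals uniformly and number them. The ancestor of an individual at an earlier time is the latest member of its line of descent born by that time. For $0\le s\le S$, let $\Pi_s$ be the partition of $\{1,\dots,n\}$ according to ancestors at time $T-s$. For $B\in\Pi_s$, let $Y^B_s$ be the trait of the corresponding ancestor.

At each merger, one block is the *child* and the other is the *parent*. The process $(\Pi_s)_{s\le S}$ with these orientations is the *skeleton* $\mathfrak t$. The skeleton together with all the trait paths is the *marked genealogy* $\mathcal G_S$. If $Z_T<n$, these objects take a cemetery value.

Define
$$
\kappa=2\beta\iint F(z)\varphi(z)K(y-z)\varphi(y)\,dy\,dz=2\beta\,\pi(\varphi P\varphi).
$$
The approximating law $\mathbb K_S$ is built in two steps.

1. The skeleton is Kingman's coalescent on $[0,S]$. Each pair of blocks merges at rate $\kappa/N$, and fair coins give the orientations.
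2. Given the skeleton, start the lineages from $\pi^{\otimes n}$ and run independent copies of $Y$. After a merger, continue from the parent's trait. Weight this law by
$$
\prod_{\text{mergers}}\frac{\beta K(y-z)}{F(y)}, \tag{5}
$$
where $y$ and $z$ are the traits of the child and the parent at the merger. Normalise separately for each skeleton.

For $n=1$, $\mathbb K_S$ is the law of $(Y_s)_{s\le S}$ with $Y_0\sim\pi$. Throughout, $b=4\omega^{-1}\log N$.

**Theorem 1.** Fix $n\ge1$, $\alpha\ge1$ and $\delta$. There is $C$ such that the following holds for all large $N$ and all $T\le N^\alpha$. Suppose that the initial population is of kind (a) or (b) and $0\le S\le T-b$, or that it is of kind (b) and $S=T$.

(i) The marked genealogy satisfies
$$
d_{TV}\big(\mathrm{Law}(\mathcal G_S),\mathbb K_S\big)\le C\,\frac{\sqrt S+\log N}{N}.
$$

(ii) The law of $(\Pi_s)_{s\le S}$ is within $C\log N/N$, in total variation, of Kingman's coalescent with pair rate $\kappa/N$.

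(iii) If $n=1$ and $S\ge C\log^2N$, then
$$
d_{TV}\big(\mathrm{Law}(\mathcal G_S),\mathbb K_S\big)\ge C^{-1}\min\big(1,\sqrt S/N\big).
$$

Taking $S=\kappa^{-1}N\log N$ in (i) describes the whole marked tree, back to the most recent common ancestor, with error $O(\sqrt{\log N/N})$. The constants depend on the model. We make no claim of uniformity as the mutation steps shrink.

**Corollary 2.**

(i) Start from (b). Independently give each initial individual of trait $z$ a heritable label with probability $u_0(z)$. For $T\le N^\alpha$ and measurable $f:\mathbb R^n\to[0,1]$,
$$
\mathbb E\big[f(Y_0);\ \text{all $n$ sampled individuals are labelled}\big]
=\mathbb K_T\Big(f(Y_0)\prod_{B\in\Pi_T}u_0(Y^B_T)\Big)+O\Big(\frac{\sqrt T+\log N}{N}\Big),
$$
where $Y_0$ is the vector of sampled traits.

(ii) In this setting, for fixed $t>0$, the labelled proportion at time $Nt$ converges in law to $X_t$. Here $X$ is the Wright–Fisher diffusion with generator $\frac\kappa2x(1-x)\partial_x^2$ and $X_0=\pi(\varphi u_0)$.

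(iii) Start from (a) or (b), with $T\le N^\alpha$ and $T/N\to\infty$. The (parent, child) traits at the $n-1$ mergers converge in total variation to independent pairs with law
$$
\chi(dz,dy)=\frac{2\beta}{\kappa}F(z)\varphi(z)K(y-z)\varphi(y)\,dz\,dy.
$$

Part (i) is an $n$-point, finite-population form of the duality (4). For $n=1$ and $u_0=\upsilon(0,\cdot)/F$, its main term is the right side of (4) integrated against $fF$.

**Method.** To compare two probability measures in total variation, a lower bound on the density suffices. We write the density of $\mathcal G_S$ by a many-to-few formula, in the spirit of [HR], [B] and [AFS]. We then bound it from below, forest by forest, by tilting the rest of the population and applying Jensen's inequality. No upper bound on exponential functionals is needed, and the same one-sided estimate gives (iii). Weighting individuals by the reproductive value $\varphi$ is a classical idea, used for instance in [T] and [FSTT].

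Below, $N$ is large. Constants may depend on the model, on $n,\alpha,\delta$, and on fixed test functions. They never depend on $N$, on time horizons, or on the forest.

## 2. Measures on forests

Read a marked genealogy of depth $H$ forwards in time. It is a forest $\tau=(\mathfrak t,x)$ on $[0,H]$ with $m$ branch points and $k_0=n-m$ roots. At time $t$ it has $k_t$ lineages, with traits $x^1_t,\dots,x^{k_t}_t$. The branch times cut $[0,H]$ into at most $n$ intervals $I$, on each of which $k_t$ is a constant $k_I$.

Given root traits $\mathbf z$, define a measure $\mathbb M_{\mathfrak t}(\mathbf z,dx)$ recursively from the roots. Each edge carries the path measure $\mathbf U$. At a branch point with trait $z$, the parent edge starts at $z$, and the child edge starts at $y$ with weight $\beta K(y-z)dy$. Put
$$
\mathbb M_{\mathfrak t}=\int\pi^{\otimes k_0}(d\mathbf z)\,\mathbb M_{\mathfrak t}(\mathbf z,\cdot).
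$$

Let $d\mathfrak t$ be counting measure on the choices of ordered pairs of blocks, times Lebesgue measure on the merger times. The law of the Kingman skeleton of depth $S$ is
$$
\mathsf{Kin}(d\mathfrak t)=\Big(\frac{\kappa}{2N}\Big)^m\exp\Big(-\frac\kappa N\int_0^S\binom{k_t}2dt\Big)d\mathfrak t. \tag{6}
$$
Call $\mathfrak t$ *spaced* if its backward merger times satisfy $s_j-s_{j-1}\ge b$ for $1\le j\le m$, where $s_0=0$. The holding times are exponential with rates $O(1/N)$, so
$$
\mathsf{Kin}(\text{not spaced})\le Cb/N. \tag{7}
$$

**Lemma 3.** We have $\mathbb K_S=\mathsf{Kin}(d\mathfrak t)\,\mathbb M_{\mathfrak t}(dx)/\mathbb M_{\mathfrak t}(1)$. If $\mathfrak t$ is spaced, then
$$
\mathbb M_{\mathfrak t}(1)=(\kappa/2)^m+O(1/N),
$$
and the conditional law of the merger traits is within $C/N$ of $\chi^{\otimes m}$ in total variation. If also $S-s_m\ge b$, the conditional law of the root traits is within $C/N$ of $(\varphi\pi)^{\otimes k_0}$.

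*Proof.* By (3), the total jump rate of $Y$ is $\lambda+\mu-cF'/F$. So in the likelihood of a path of $Y$ with finitely many jumps, the factors involving $F$ telescope to $F(Y_t)/F(Y_0)$. The remaining factors are (1) for the reversed path. Hence the time reversal of $(Y_s)_{s\le t}$, with $Y_0\sim\pi$, has law $\pi\mathbf U_t$. This measure has mass one, so there is no explosion.

At a branch point,
$$
\pi(dz)\,\beta K(y-z)dy=\frac{\beta K(y-z)}{F(y)}\,\pi(dz)\pi(dy).
$$
Reversing the edges one at a time, starting from the roots, shows that $\mathbb M_{\mathfrak t}$ is the weighted measure in (5).

If $\mathfrak t$ is spaced, every edge that starts at a branch point has length at least $b$. By (2), replacing its kernel $U_t(z,dz')$ by $\varphi(z)\pi(dz')$ costs $O(1/N)$ in total variation norm. On root edges use $\pi U_t=\pi$. The joint measure of the merger traits then becomes $(\frac\kappa2\chi)^{\otimes m}$. If $S-s_m\ge b$, make the replacement on the root edges too. ∎

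A *jump* of $\tau$ means a jump of one of its edge paths; displacements at branch points do not count. Let $J_i$ be the number of jumps in $[i,i+1)$. Define
$$
A(dt)=\sum_{j\le k_t}\beta P\varphi(x^j_t)\,dt+\sum_{\text{jumps, at times }s}\varphi(x_{s-})\,\delta_s(dt),
$$
$$
\Xi=\sum_Ik_I\big(A(I)-k_I\kappa|I|\big),\qquad \mathcal J=\sum_{0\le i\le H}(1+J_i)^2.
$$
For a single path of duration $t$, this gives $\Xi=A([0,t])-\kappa t$.

**Lemma 4.** For all $\mathfrak t$, $\mathbf z$ and $i$, the measure $\mathbb M=\mathbb M_{\mathfrak t}(\mathbf z,\cdot)$ satisfies
$$
\mathbb M(e^{J_i})\le C,\qquad|\mathbb M(\Xi)|\le C,\qquad\mathbb M(\Xi^2)\le C(1+H).
$$

*Proof.* By (2), $\mathbf U_t(z,\cdot)$ has bounded mass. By (1), it integrates $e^{\#\text{jumps}}$ to at most $e^{e\beta}$ when $t\le1$. Cutting the forest at the branch times and at $i$ and $i+1$ gives the first bound.

Put $Lf=(\beta P\varphi-\kappa)f+\beta\varphi Pf$. For a single path, (1) gives
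$$
\mathbf U_t\big(\cdot\,;\Xi f(x_t)\big)=\int_0^tU_sLU_{t-s}f\,ds,
$$
$$
\mathbf U_t(\cdot\,;\Xi^2)=\int_0^tU_s\big(\beta\varphi^2PU_{t-s}1\big)ds+2\iint_{s+u\le t}U_sLU_uLU_{t-s-u}1\,ds\,du.
$$
The definition of $\kappa$ says that $\pi(L\varphi)=0$. By (2), the operator norm of $U_sLU_u$ is therefore at most $C(e^{-\omega s}+e^{-\omega u})$. So the two expressions are bounded by $C\|f\|_\infty$ and $Ct$ respectively.

For a forest, $\Xi=\sum_I\sum_jk_I\,\Xi(x^j|_I)$ has at most $n^2$ terms. Integrate out the rest of the forest. The marginal of $x^j|_I$ is then $\int\xi(dz)\mathbf U_{|I|}(z,dx)f(x_{|I|})$, where $\xi$ has mass at most $C$ and $0\le f\le C$. The single-path bounds now apply to each term. ∎

**Lemma 5.** There is $c_0>0$ such that $\pi\mathbf U_S(\Xi_-)\ge c_0\sqrt S$ for all large $S$, where $\Xi_-=\max(-\Xi,0)$.

*Proof.* The kernels $\varphi(z)^{-1}\mathbf U_t(z,dx)\varphi(x_t)$ define a Markov process. By (2), it is stationary and mixing when started from $\varphi\pi$. Call this stationary law $\mathbf P^*$. On $[0,S]$ we have $\pi\mathbf U_S\ge\mathbf P^*/\|\varphi\|_\infty$. By Fatou's lemma, it suffices to show that $\Xi/\sqrt S$ has a nondegenerate centred Gaussian limit under $\mathbf P^*$.

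Since $|L\varphi|\le C\varphi$ and $\pi(L\varphi)=0$, we have $|U_sL\varphi|\le C\min(\varphi,e^{-\omega s})$. Hence
$$
\psi=\varphi^{-1}\int_0^\infty U_sL\varphi\,ds
$$
is continuous and satisfies $|\psi|\le C\varphi^{-1/2}$. In particular $\psi\in L^2(\varphi\pi)$. The first-moment formula in the proof of Lemma 4, with $f=\varphi$, shows that
$$
M_t=\Xi(x|_{[0,t]})+\psi(x_t)-\psi(x_0)
$$
is a square-integrable martingale. Its increments are stationary and ergodic. By the martingale central limit theorem [Bi], $\Xi/\sqrt S$ has a centred Gaussian limit with variance $\mathbf E^*M_1^2$.

Suppose that this variance is zero, so that $M$ has no jumps. The path jumps from $z$ to $y$ at mean rate $\beta F(z)K(y-z)\varphi(y)\,dz\,dy$. Therefore $\varphi(z)+\psi(y)-\psi(z)=0$ for almost all $(z,y)$ near the diagonal. Exchanging $z$ and $y$ and adding gives $\varphi(z)+\varphi(y)=0$, a contradiction. ∎

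## 3. An exact formula

In this section we sample at time $H$ and trace back to time $0$. At each time, call the ancestors of the sample *carriers*, and call all other individuals *free*. Let $\nu_t$ put mass $1/N$ at the trait of each free individual, and set
$$
\rho_t=\nu_t(1),\qquad r_t=\rho_t+k_t/N,\qquad W_t=\nu_t(\varphi).
$$

For a fixed forest $\tau$, let $R_\tau$ be the following law for the free population.

- Free individuals move at velocity $-c$ and die at rate $\mu+\lambda r_t$.
- Free individuals and carriers give birth to free individuals at rate $\beta$, with displacement density $K$.
- When $\tau$ jumps from a trait $z$, a free individual is *inserted* at $z$. This is the former carrier, whose child has taken over the lineage.

The initial condition is as follows. In case (a), let $\eta=N^{-1}\sum_i\delta_{z_i}$. Let $\eta^{(k)}$ put mass $N^{-k}$ on the traits of each ordered $k$-tuple of distinct initial individuals. Let $\nu_0$ be $\eta$ with the roots removed. In case (b), let $\eta^{(k)}=\pi^{\otimes k}$, and let $N\nu_0$ be Poisson with intensity $N\pi$.

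**Lemma 6.** With $(a)_n=a(a-1)\cdots(a-n+1)$,
$$
\mathbb P(\mathcal G_H\in d\tau)=N^{-m}\,d\mathfrak t\int\eta^{(k_0)}(d\mathbf z)\,\mathbb M_{\mathfrak t}(\mathbf z,dx)\,D(\tau),
$$
where
$$
D(\tau)=\mathbb E_{R_\tau}\Big[\frac{N^n}{(Nr_H)_n}\exp\Big(\lambda\int_0^Hk_t(1-r_t)\,dt\Big)\Big].
$$

*Proof.* A history of the population on $[0,H]$ has finitely many events. Its likelihood is the product of their rates, times the exponential of minus the integrated total rate. Specifying a history and an ordered sample is equivalent to specifying the initial carriers, the forest $\tau$, and the births and deaths of free individuals. Sort the factors of the likelihood into three groups.

1. Each birth that is a jump or a branch point of $\tau$ gives $\beta K(h)\,dh\,dt$.
2. The survival of the carriers gives $\exp\big(-\int_0^H\sum_j(\mu(x_t^j)+\lambda r_t)dt\big)$.
3. The other factors, including $e^{-\beta\int k_tdt}$, form the likelihood under $R_\tau$.

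The first two groups multiply to $d\mathfrak t\,\mathbb M_{\mathfrak t}(\mathbf z,dx)\exp(\lambda\int k_t(1-r_t)dt)$. Given the history, each sample has probability $1/(Nr_H)_n$. Summing over the initial carriers gives $N^{k_0}\eta^{(k_0)}$; in case (b) this is the multivariate Mecke formula. Finally, $k_0-n=-m$. ∎

## 4. The population around a fixed forest

Call $\tau$ *tame* if $J_i\le b$ for every $i$. In this section and the next, $H\le N^\alpha$ and $\tau$ is a fixed tame forest.

Births and deaths of free individuals are called *random events*. Insertions are deterministic once $\tau$ is fixed. We write $\sum_R$ for the sum or integral over the possible random events at a given time, weighted by their $R_\tau$-rates. Let $\Lambda_t=\sum_R1$ be the total rate.

A random event at trait $z$ changes $W$ by $\Delta W=\pm\varphi(z)/N$. Let $Q_\tau$ be the law with the same initial condition as $R_\tau$, in which the rate of each random event is multiplied by
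$$
\theta=1-k_t\,\Delta W=1+O(1/N).
$$
Expectations and $L^p$ norms in Sections 4 and 5 refer to $Q_\tau$. In this section we also allow the empty forest, $k\equiv0$. Then $Q_\tau$ is the law of the original population.

For an integer $0\le i\le H$, let $I_i=[i,i+1]\cap[0,H]$ and
$$
\Theta_i=1+\sup_{I_i}\rho_t+\frac1N\Big(\#\{\text{random events in }I_i\}+\int_{I_i}\Lambda_t\,dt\Big).
$$

**Lemma 7.** For every $p\ge1$, $\|\Theta_i\|_p\le C_p$.

*Proof.* The total birth rate is at most $\beta(N\rho+n)$, and the total death rate is at least $\lambda N\rho^2$. Between insertions, the drift of $e^{\rho}$ is therefore at most
$$
e^\rho\big(2\beta(\rho+1)-\lambda\rho^2/2\big)\le C-e^\rho.
$$
The insertions in $[i,i+1)$ multiply $e^\rho$ by at most $e^{b/N}\le e^{1/2}$. Since $\mathbb Ee^{\rho_0}\le C$, it follows that $\sup_t\mathbb Ee^{\rho_t}\le C$.

A counting process $\mathcal N$ with continuous compensator $\widehat{\mathcal N}$ satisfies $\|\mathcal N\|_p\le C_p(1+\|\widehat{\mathcal N}\|_p)$ and $\|\widehat{\mathcal N}\|_p\le C_p\|\mathcal N\|_p$; see [LLP]. By the first inequality, the number of births in $I_i$ has $L^p$ norm $O(N)$. Both $N\sup_{I_i}\rho$ and the number of deaths in $I_i$ are at most $N\rho_i$ plus the numbers of births and insertions. The second inequality then bounds $\int_{I_i}\Lambda_tdt$, because $\theta\ge1/2$. ∎

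Counting deaths in this way is what allows $\mu$ to grow arbitrarily fast.

Set $\iota=1$ in case (a) and $\iota=0$ in case (b). Put
$$
j_t=\sum_{0\le i\le t}e^{-\omega(t-i)}(1+J_i),
$$
so that $e^{-1}\le j_t\le Cb$.

**Lemma 8.** There is $\delta_1\in(0,\delta/2]$ such that, for all $p\ge1$ and $t\le H$,
$$
Q_\tau\Big(\inf_{s\le H}W_s<\delta_1\Big)+Q_\tau(\rho_t>1/\delta_1)\le C_pN^{-p}. \tag{8}
$$
Let $f_1,\dots,f_l\ge0$ be bounded and continuous, and let $\Psi\in C^2([0,\infty)^l)$ have polynomially bounded second derivatives. Then
$$
\big|\mathbb E\Psi(\nu_t(f_1),\dots,\nu_t(f_l))-\Psi(\pi(f_1),\dots,\pi(f_l))\big|\le C\Big(\frac{j_t}N+\iota e^{-\omega t}\Big). \tag{9}
$$

*Proof.* As is standard for mean-field particle systems, we use the deterministic flow as a test function.

*Step 1: the flow.* For bounded continuous $f$, put
$$
g_u=\lambda\int_0^ue^{-\lambda v}U_{u-v}1\,dv,\qquad\Phi_u(\nu;f)=\frac{\nu(U_uf)}{e^{-\lambda u}+\nu(g_u)}.
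$$
With $f^u=U_uf-\pi(f)g_u$, we have
$$
\Phi_u(\nu;f)-\pi(f)=\frac{\nu(f^u)-\pi(f)e^{-\lambda u}}{e^{-\lambda u}+\nu(g_u)}. \tag{10}
$$
By (2) and $\omega<\lambda$, we have $\|g_u\|_\infty\le C$ and $\|f^u\|_\infty\le Ce^{-\omega u}$. Also $g_u\ge(1-e^{-\lambda u})\varphi/\|\varphi\|_\infty$, so the denominator is at least $\min(1,\nu(\varphi)/\|\varphi\|_\infty)$.

Suppose that $\nu(\varphi)$ is bounded below. Then (10), and its first two derivatives in any direction $\delta_z$, are bounded by
$$
C(1+\nu(1))e^{-\omega u}. \tag{11}
$$

Let $\mathcal K=\{\nu:\nu(\varphi)\ge\delta/2,\ \nu(1)\le1/\delta\}$. In case (a), $\nu_0\in\mathcal K$. In case (b), this fails with probability $O(N^{-p})$ for every $p$. Choose $\delta_1\le\delta/2$ so small that
$$
\Phi_u(\nu;\varphi)\ge2e^\lambda\delta_1,\qquad\Phi_u(\nu;1)\le\frac1{2\delta_1}\qquad(\nu\in\mathcal K,\ u\ge0). \tag{12}
$$
In Steps 2 and 3 we work on $\{\nu_0\in\mathcal K\}$. Let $\zeta$ be the first time at which $W<\delta_1$.

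*Step 2: decomposition.* Fix $t\le H$. First consider the *basic* rates, under which only free individuals give birth, at rate $\beta$, and they die at rate $\mu+\lambda\rho$. By Duhamel's formula, the derivative of $s\mapsto U_{t-s}f(z-cs)$ is
$$
\big((\lambda+\mu)U_{t-s}f-\beta PU_{t-s}f\big)(z-cs).
$$
Hence, under the basic rates, each of
$$
\nu_s(U_{t-s}f)\qquad\text{and}\qquad e^{-\lambda(t-s)}+\nu_s(g_{t-s})
$$
has drift equal to $\lambda(1-\rho_s)$ times itself. The first-order terms in the drift of their ratio $\Phi_{t-s}(\nu_s;f)$ therefore cancel.

The $Q_\tau$-rates differ from the basic rates by a total of at most $C(1+\rho+\Lambda/N)$. By (11), each event or insertion before $\zeta$ changes the ratio by $O((1+\rho)e^{-\omega(t-s)}/N)$. The second-order Taylor remainder is $O((1+\rho)e^{-\omega(t-s)}/N^2)$. Thus, for $s\le t\wedge\zeta$,
$$
\Phi_{t-s}(\nu_s;f)=\Phi_t(\nu_0;f)+M_s+\mathcal E_s, \tag{13}
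$$
where $M$ is a martingale started at $0$, both $M$ and $\mathcal E$ are stopped at $\zeta$, and
$$
[M]_t\le\frac CN\sum_{i\le t}e^{-2\omega(t-i)}\Theta_i^3,\qquad
\sup_{s\le t}|\mathcal E_s|\le\frac CN\sum_{i\le t}e^{-\omega(t-i)}(1+J_i)\Theta_i^2.
$$
Lemma 7 and the Burkholder–Davis–Gundy inequality give
$$
\Big\|\sup_{s\le t}|M_s|\Big\|_p\le C_pN^{-1/2},\qquad\Big\|\sup_{s\le t}|\mathcal E_s|\Big\|_p\le C_p\,j_t/N. \tag{14}
$$

*Step 3: proof of (8).* Suppose that $\zeta\le H$. Take $f=\varphi$ and $t=\min(\lceil\zeta\rceil,H)$. Then
$$
\Phi_{t-\zeta}(\nu_\zeta;\varphi)\le e^\lambda W_\zeta\le e^\lambda\delta_1.
$$
By (12) and (13), $|M_\zeta+\mathcal E_\zeta|\ge\delta_1$. There are at most $N^\alpha+2$ possible values of $t$. A union bound and (14) give $Q_\tau(\zeta\le H)=O(N^{-p})$ for every $p$. The bound on $\rho_t$ follows from (12)–(14) with $f=1$ and $s=t$.

*Step 4: proof of (9).* In case (a), (11) gives $|\Phi_t(\nu_0;f)-\pi(f)|\le Ce^{-\omega t}$.

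In case (b), note that $\Phi_t(\pi;f)=\pi(f)$. The variables $(\nu_0-\pi)(f^t)$ and $(\nu_0-\pi)(g_t)$ are centred and have $L^p$ norms $O(N^{-1/2})$. Expand (10) at $\pi$ on the convex set $\mathcal K$. This shows that $(\Phi_t(\nu_0;f)-\pi(f))\mathbf 1_{\mathcal K}(\nu_0)$ has mean $O(1/N)$ and $L^p$ norm $O(N^{-1/2})$.

Now use (13) at $s=t$, where the left side is $\nu_t(f)$. The events $\{\nu_0\notin\mathcal K\}$ and $\{\zeta\le H\}$ contribute $O(1/N)$, by Lemma 7, (14) and Hölder's inequality. We obtain
$$
|\mathbb E\nu_t(f)-\pi(f)|\le C(j_t/N+\iota e^{-\omega t}),\qquad\|\nu_t(f)-\pi(f)\|_p\le C_p(N^{-1/2}+\iota e^{-\omega t}).
$$
A second-order Taylor expansion of $\Psi$ gives (9). ∎

## 5. The lower bound on the density

Put $w=\eta(\varphi)$ in case (a) and $w=1$ in case (b). Set
$$
\varepsilon=\frac bN+\frac{\mathcal J}{N^2}.
$$

**Proposition 9.** Let $\tau$ be tame. In case (a), assume that $H\ge b$ and that $\tau$ has no branch point in $[0,b)$. Then
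$$
\log D(\tau)\ge-k_0\log w-\frac\kappa N\int_0^H\binom{k_t}2dt-\frac\Xi N-C\varepsilon.
$$

*Proof.* We have $\log(N^n/(Nr_H)_n)\ge-n\log r_H\ge n(1-r_H)$. Change the measure from $R_\tau$ to $Q_\tau$ and apply Jensen's inequality:
$$
\log D\ge n\,\mathbb E(1-r_H)+\sum_Ik_I\,\mathbb E\int_I\lambda(1-r_t)dt-\mathrm{Ent}(Q_\tau|R_\tau). \tag{15}
$$
By Girsanov's formula for jump processes, the relative entropy is
$$
\mathrm{Ent}(Q_\tau|R_\tau)=\mathbb E\int_0^H\sum\nolimits_R(\theta\log\theta-\theta+1)\,dt.
$$
By (9), the first term of (15) is $O(b/N)$. We estimate the other two.

We will use $H\le\mathcal J$ and
$$
\int_0^Hj_t\,dt+\int j_t\,A(dt)\le C\mathcal J,\qquad\int e^{-\omega t}A(dt)\le Cb. \tag{16}
$$
These follow from $A([i,i+1))\le C(1+J_i)$, the Cauchy–Schwarz inequality and tameness. Lemma 7 justifies each use of Dynkin's formula below and bounds the Taylor remainders.

Fix an interval $I=[t',t'']$ and write $k=k_I$. Define
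$$
V_t=\nu_t(\varphi^2),\qquad\Gamma_t=\nu_t\big(\beta P(\varphi^2)+(\mu+\lambda r_t)\varphi^2\big).
$$
Equation (3) and the definition of $R_\tau$ give
$$
\nu(-c\varphi')+\sum\nolimits_R\Delta W=\lambda(1-r)W+\frac1N\sum_j\beta P\varphi(x^j), \tag{17}
$$
$$
\sum\nolimits_R(\Delta W)^2=\frac\Gamma N+O(N^{-2}), \tag{18}
$$
$$
\nu(-2c\varphi\varphi')+\sum\nolimits_R\Delta V=\Gamma-2\beta\nu(\varphi P\varphi)+2\lambda(1-r)V+O(1/N). \tag{19}
$$

*Step 1: the average of $\Gamma$.* Let $a$ be smooth and bounded on $[0,\infty)$, with bounded derivatives. Apply Dynkin's formula to $a(W)V$, using (17) and (19). The tilt and the second-order terms contribute $O((1+\rho)\Lambda/N^2)$ to the drift. Each insertion contributes $O((1+\rho)/N)$. Hence
$$
\mathbb E\big[a(W)V\big]_{t'}^{t''}
=\mathbb E\int_I\Big\{a(W)\Gamma-2\beta a(W)\nu(\varphi P\varphi)+\lambda(1-r)V\big(2a(W)+Wa'(W)\big)\Big\}dt+O(\mathcal J/N).
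$$
The left side is $O(1)$. Since $r=\rho+O(1/N)$, estimate (9) applies to the second and third terms in braces. Their values at equilibrium are $-a(1)\kappa$ and $0$. By (16),
$$
\mathbb E\int_Ia(W)\Gamma\,dt=a(1)\kappa|I|+O(1+\mathcal J/N). \tag{20}
$$

*Step 2: the entropy.* We have $\theta\log\theta-\theta+1=\frac12k^2(\Delta W)^2+O(N^{-3})$. By (18), and by (20) with $a=1$,
$$
\mathrm{Ent}(Q_\tau|R_\tau)=\sum_I\frac{k_I^2\kappa|I|}{2N}+O(\varepsilon). \tag{21}
$$

*Step 3: the competition term.* Let $\ell$ be smooth on $[0,\infty)$ and equal to $\log$ on $[\delta_1,\infty)$. Its derivatives are bounded. For a random event,
$$
\theta\,\Delta\ell(W)=\ell'(W)\Delta W-\big(k\ell'-\tfrac12\ell''\big)(W)\,(\Delta W)^2+O(N^{-3}).
$$
An insertion at $z$ changes $\ell(W)$ by $\ell'(W)\varphi(z)/N+O(N^{-2})$. Dynkin's formula, (17) and (18) give
$$
\begin{aligned}
\mathbb E\big[\ell(W)\big]_{t'}^{t''}={}&\mathbb E\int_I\lambda(1-r)W\ell'(W)\,dt+\frac1N\int_I\mathbb E[\ell'(W_t)]\,A(dt)\\
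&-\frac1N\mathbb E\int_I\big(k\ell'-\tfrac12\ell''\big)(W)\,\Gamma\,dt+O(\mathcal J/N^2).
\end{aligned}
$$
Here we used that $A$ is deterministic once $\tau$ is fixed. We make three replacements, each with error $O(\varepsilon)$.

- By (8) and Lemma 7, replace $W\ell'(W)$ by $1$.
- By (9) and (16), replace $\mathbb E[\ell'(W_t)]$ by $1$.
- By (20), replace the term containing $\Gamma$ by $-(k+\frac12)\kappa|I|/N$.

This yields
$$
\mathbb E\int_I\lambda(1-r)\,dt=\mathbb E\big[\ell(W)\big]_{t'}^{t''}-\frac{A(I)}N+\frac{(k+\frac12)\kappa|I|}N+O(\varepsilon). \tag{22}
$$
By (9), $\mathbb E\ell(W_t)=O(b/N)$ at every endpoint of an interval $I$, except at $t=0$ in case (a). There, $\ell(W_0)=\log w+O(1/N)$.

Insert (21) and (22) into (15). The identity
$$
k\big(k+\tfrac12\big)-\tfrac12k^2=k^2-\binom k2
$$
and the definition of $\Xi$ give the result. ∎

## 6. Proofs of the main results

### Proof of Theorem 1

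*Reduction.* Suppose that $S\le T-b$. Apply (8) to the empty forest. Except with probability $O(1/N)$, the population at time $T-S-b$ is of kind (a), with $\delta_1$ in place of $\delta$. We condition on it and restart there. It therefore suffices to treat two situations:

- case (a), with $H=T=S+b$;
- case (b), with $H=T=S$.

Assume for now that $S\le N^2$.

*A one-sided comparison.* Regard a skeleton of depth $S$ as a skeleton of depth $H$ with no further mergers. Define a measure on forests of depth $H$ by
$$
\widetilde{\mathbb K}(d\tau)=\mathbf 1_{\{\mathfrak t\text{ spaced}\}}\,\mathsf{Kin}(d\mathfrak t)\Big(\frac2\kappa\Big)^m\int w^{-k_0}\eta^{(k_0)}(d\mathbf z)\,\mathbb M_{\mathfrak t}(\mathbf z,dx).
$$
In case (a), $\eta^{(k)}=\eta^{\otimes k}+O(1/N)$ and $w^{-1}\eta U_b=\pi+O(1/N)$ in total variation norm. So after the first $b$ units of forward time, the root measure has become $\pi^{\otimes k_0}+O(1/N)$. In case (b), the root measure is $\pi^{\otimes k_0}$ from the start. By Lemma 3 and (7), in both cases the restriction of $\widetilde{\mathbb K}$ to the last $S$ units of time is within $Cb/N$ of $\mathbb K_S$.

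Lemma 4 gives
$$
\widetilde{\mathbb K}(1)\le C,\qquad\widetilde{\mathbb K}(\mathcal J+\Xi^2)\le C(1+H),\qquad\widetilde{\mathbb K}(\text{not tame})\le C(1+H)e^{-b}\le CN^{-2}. \tag{23}
$$

By Lemma 6, Proposition 9 and (6), we have the inequality of measures
$$
\mathrm{Law}(\mathcal G_H)\ge\mathbf 1_{\text{tame}}\,e^{-\Xi/N-C\varepsilon}\,\widetilde{\mathbb K}.
$$
The term $\kappa\binom{k_0}2(H-S)/N$ has been absorbed into $C\varepsilon$. Since $e^{-x}\ge1-x$,
$$
\mathbf 1_{\text{tame}}\,e^{-\Xi/N-C\varepsilon}\ge1-\frac\Xi N-C\varepsilon-\Big(1+\frac{|\Xi|}N\Big)\mathbf 1_{\text{not tame}}.
$$
Integrate, using (23) and the Cauchy–Schwarz inequality. For every measurable set $G$ of marked genealogies of depth $S$,
$$
\mathbb P(\mathcal G_S\in G)-\mathbb K_S(G)\ge-\frac1N\widetilde{\mathbb K}(\Xi\mathbf 1_G)-C\Big(\frac bN+\frac S{N^2}\Big). \tag{24}
$$

*Proof of (i).* Both laws are probability measures, so their distance is $\sup_G\big(\mathbb K_S(G)-\mathbb P(\mathcal G_S\in G)\big)$. By (23), $\widetilde{\mathbb K}(|\Xi|)\le C\sqrt{S+b}$. Since $S/N^2\le\sqrt S/N$, (24) gives (i). For $S>N^2$ the bound is trivial.

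*Proof of (ii).* Let $G$ depend only on the skeleton. Integrating over the traits first, Lemma 4 gives $|\widetilde{\mathbb K}(\Xi\mathbf 1_G)|\le C$. So the skeleton is within $C(b/N+S/N^2)$ of $\mathsf{Kin}$. This proves (ii) for $S\le S_1+b$, where $S_1=\kappa^{-1}N\log N$.

For larger $S$, apply this bound at depth $S_1$. Kingman's coalescent has a single block by time $S_1$, except with probability at most $\binom n2/N$. Both partition processes are constant once they have a single block. This proves (ii).

*Proof of (iii).* Let $n=1$. Both laws are then consistent under restriction to a smaller depth, so their distance is nondecreasing in $S$. Replacing $S$ by $S-b$ if necessary, we may assume that $S\le T-b$. We can therefore use case (a) with $H=S+b$.

Write $\Xi=\Xi'+\Xi''$, where the two terms come from $[0,b]$ and $[b,H]$. Take $G=\{\Xi''<0\}$. This set does not depend on the population from which we restarted. By Lemma 4, $\widetilde{\mathbb K}(|\Xi'|)\le C\sqrt b$. By Lemmas 4 and 5,
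$$
-\widetilde{\mathbb K}(\Xi''\mathbf 1_G)=(w^{-1}\eta U_b)\mathbf U_S(\Xi_-)\ge(c_0-C/N)\sqrt S.
$$
So the left side of (24) is at least
$$
\frac{c_0\sqrt S}{2N}-C\Big(\frac bN+\frac S{N^2}\Big).
$$
This is at least $c_0\sqrt S/(4N)$ when $C_1\log^2N\le S\le c_1N^2$, for suitable constants $C_1,c_1>0$. Monotonicity in $S$ covers $S>c_1N^2$. ∎

### Proof of Corollary 2

(i) Given the unlabelled history and the sample, all sampled individuals are labelled with probability $\prod_{B\in\Pi_T}u_0(Y^B_T)$. Apply Theorem 1(i) with $S=T$.

(ii) Take $f=1$ and $T=Nt$. With $\mathsf{Kin}$-probability tending to one, the skeleton is spaced and $T-s_m\ge b$. By Lemma 3, the right side of (i) tends to $\mathbb E[\pi(\varphi u_0)^{L_t}]$, where $L_t$ is the number of blocks at time $t$ of the $n$-coalescent with pair rate $\kappa$. By the classical moment duality, this equals $\mathbb E X_t^n$.

By (8), $Z_T\to\infty$ in probability, so sampling with and without replacement give the same limit. Thus every moment of the labelled proportion converges to that of $X_t$. Since the proportion lies in $[0,1]$, it converges in law.

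(iii) Take $S=\min(T-b,N\log N)$. With $\mathsf{Kin}$-probability tending to one, the skeleton is spaced and has $n-1$ mergers. Apply Theorem 1(i) and Lemma 3. ∎
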